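\documentclass{article}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\LARGE\bf A short proof that Artemis graphs\\[0.3em]
are perfectly contractile}

\vspace{1.5em}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\small {\bf Abstract.} An Artemis graph is a graph with no odd hole,
no antihole of length at least five and no prism. Maffray and
Trotignon showed that every such graph can be reduced to a clique by
contracting even pairs. Their main theorem finds a suitable pair among
the common neighbours of any ``interesting'' set of vertices. We give a
short, self-contained proof of that theorem in its full form. The
proof rests on one parity lemma about holes, which is applied three
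times: to choose the pair, to show that it is even, and to exclude the
configuration that would create a prism upon contraction.
\end{quote}

\section{Introduction}

A graph is \emph{perfect} when the chromatic number and the clique
number agree on each of its induced subgraphs. A \emph{hole} is an
induced cycle on four or more vertices, and an \emph{antihole} is an
induced subgraph whose complement is such a cycle. By the theorem of
Chudnovsky, Robertson, Seymour and Thomas \cite{CRST}, odd holes and
odd antiholes are the only obstructions to perfection.

Many perfect graphs can be colored by means of even pairs. Two
non-adjacent vertices $a,b$ of a graph $G$ form an \emph{even pair} if
no chordless $(a,b)$-path has an odd number of edges. Identifying them
gives the \emph{contraction} $G/ab$, which has the same chromatic
number and clique number as $G$ \cite{FU}. Following Bertschi
\cite{Ber}, we call $G$ \emph{perfectly contractile} if each of its
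induced subgraphs can be turned into a clique by a sequence of such
contractions.

A \emph{prism} is made of three disjoint chordless paths
$x_i\cdots y_i$ ($i=1,2,3$), each with at least one edge, such that the
edges between different paths are exactly those of the triangles
$x_1x_2x_3$ and $y_1y_2y_3$. It is \emph{odd} if the three paths are
odd. Throughout, a graph \emph{contains} another if it has it as an
induced subgraph.

\begin{conjecture}[Everett and Reed, see \cite{EP}]\label{conj}
The perfectly contractile graphs are exactly those that contain no odd
hole, no odd prism and no antihole on five or more vertices.
\end{conjecture}

To our knowledge this is still open. Let ${\cal A}$ be the smaller
class of \emph{Artemis graphs}, in which odd holes, antiholes on five
or more vertices and all prisms are forbidden. Maffray and Trotignon
\cite{MT} proved that these graphs are perfectly contractile, which
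settled a second conjecture of Everett and Reed. We state their main
theorem with their terminology.

A vertex \emph{sees} its neighbours and \emph{misses} its
non-neighbours. For a set $X$ of vertices, $N(X)$ is the set of
vertices outside $X$ with a neighbour in $X$. A non-empty set is
\emph{connected} if it induces a connected subgraph of $G$, and
\emph{co-connected} if it does so in the complement $\overline G$. A
vertex that sees every vertex of a set $T$ is \emph{$T$-complete}. We
write $C(T)$ for the set of these vertices, and an edge with both ends
in $C(T)$ is a \emph{$T$-edge}. A co-connected set $T$ is
\emph{interesting} if $C(T)$ contains two non-adjacent vertices. The
middle vertex of a chordless path on three vertices forms an
interesting set, so a graph has one exactly when it is not a disjoint
union of cliques.

An \emph{$(a,b)$-snake} is made of four disjoint chordless paths
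$$S_1=a\cdots a',\quad S_2=b\cdots b',\quad S_3=c\cdots c',\quad
S_4=d\cdots d',$$
with $c\neq c'$ and $d\neq d'$, such that the edges between different
paths are exactly those of the triangles $a'cd$ and $b'c'd'$. It is
\emph{proper} if $a\neq a'$ or $b\neq b'$. An even pair $\{a,b\}$ of
$G$ is \emph{special} if no induced subgraph of $G$ is a proper
$(a,b)$-snake.

\begin{theorem}[Maffray and Trotignon \cite{MT}]\label{thm:main}
For every graph $G\in{\cal A}$ and every interesting set $T$ of $G$,
some two vertices of $C(T)$ form a special even pair of $G$.
\end{theorem}

We prove this in Section~\ref{sec:proof}, using only the lemmas proved
in Section~\ref{sec:lem}. The following known fact serves only to
derive the corollary below.

\begin{theorem}[\cite{EP}; see {\cite[Theorem 1.4]{MT}}]\label{thm:con}
If $\{a,b\}$ is a special even pair of a graph $G\in{\cal A}$, then
$G/ab\in{\cal A}$.
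\end{theorem}

\begin{corollary}[\cite{MT}]
All graphs in ${\cal A}$ are perfectly contractile.
\end{corollary}
\emph{Proof.} Let $G\in{\cal A}$ not be a clique. If $G$ is
disconnected, two vertices in different components form a special even
pair. If it is connected, it has an interesting set and
Theorem~\ref{thm:main} provides such a pair. As ${\cal A}$ is closed
under taking induced subgraphs, Theorem~\ref{thm:con} and induction
finish the proof. \qed

We keep the starting point of \cite{MT}: a maximal interesting set, an
outer path, and two cliques $A,B$ at its ends. That paper credits part
of its outline to Linhares Sales and Maffray \cite{LM}, and Chudnovsky
and Seymour \cite{CS} later adapted the method to another class of
graphs. The work in \cite{MT} lies in seven preliminary lemmas, in
showing that a relation on $A$ defined by odd paths is a partial order,
and in a long analysis of snakes. We know of no earlier proof that
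avoids these steps.

The new ingredient here is Lemma~\ref{lem:key}. It strengthens
\cite[Lemma~2.7]{MT}, where a connected set $K$ is required to contain
a $T$-complete vertex. We only require each vertex of $T$ to have its
own neighbour in $K$. The lemma can therefore be applied after adding
a vertex to $T$. One such application replaces the partial order, and
another replaces most of the analysis of snakes. The rule by which we
choose the pair is that of L\'ev\^eque, Maffray, Reed and Trotignon
\cite{LMRT}, who deduced its correctness from the partial order of
\cite{MT}.

\section{Three technical lemmas}\label{sec:lem}

In this section $G$ is a graph in ${\cal A}$. The length of a path is
its number of edges, and $P[p,q]$ is the subpath of $P$ between $p$ and
$q$. An \emph{antipath} is a chordless path of $\overline G$. If $T$ is
co-connected, any two adjacent vertices outside $T\cup C(T)$ are joined
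by an antipath with interior in $T$. When some vertices of a path $P$
are marked, including both ends, the \emph{pieces} of $P$ are its
subpaths between consecutive marked vertices.

Let $P=xx'\cdots y'y$ be a path of length at least $5$. A \emph{hat}
for $P$ is a vertex outside $P$ whose neighbours on $P$ are exactly
$x,y$. A \emph{leap} for $P$ is a pair of non-adjacent vertices $s,t$
outside $P$ whose neighbours on $P$ are exactly $x,x',y$ and $x,y',y$
respectively.

The first lemma is not new. It combines, for the class ${\cal A}$, the
lemma of Roussel and Rubio \cite{RR} and its version for holes
\cite[2.10]{CRST}. We prove both at once. For stable $T$ we use the
counting argument of Kapoor, Vu\v{s}kovi\'c and Zambelli, published in
\cite{TV}. For other $T$, the idea of deleting either of two vertices
comes from \cite{MT}.

\begin{lemma}\label{lem:rr}
Let $T$ be a co-connected set, and let $P$ be a path of $G\setminus T$
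with ends $x,y\in C(T)$ and with no chord except possibly $xy$. Suppose
that the length of $P$ and its number of $T$-edges have different
parities. Then $xy$ is a chord of $P$, and either $P$ has length $3$,
or $T$ contains a hat or a leap for $P$.
\end{lemma}
\emph{Proof.} We use induction on $|P|+|T|$. If an internal vertex $z$
of $P$ is $T$-complete, then the two parities agree for the chordless
paths $P[x,z]$ and $P[z,y]$ by induction, hence also for $P$. So there
is no such vertex. It follows that $P=xx'\cdots y'y$ has no $T$-edge
and has odd length at least $3$.

If the length is $3$, then $x$ sees $y$, since otherwise an antipath
from $x'$ to $y'$ with interior in $T$ forms with $x,y$ an antihole of
length at least $5$. So let the length be at least $5$. If $x$ misses
$y$, then $P$ forms an odd hole with any hat and an odd prism with any
leap. Hence it is enough to find a hat or a leap in $T$. Suppose there
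is none. By induction, $P$ has an odd number of $U$-edges for each
co-connected proper subset $U$ of $T$.

Suppose first that $T$ is not stable. Take $t_1,t_2$ at maximum
distance in $\overline G[T]$, and let $R$ be a shortest antipath
between them in $T$. It has at least three vertices. For $i=1,2$ the
set $T\setminus\{t_i\}$ is co-connected, so some internal vertex $p_i$
of $P$ is complete to it, and $p_i$ misses $t_i$. If $p_1$ misses
$p_2$, then $R\cup\{p_1,p_2\}$ is an antihole of length at least $5$.
If $p_1$ sees $p_2$, then one of $x,y$ misses both, and adding it to
$R\cup\{p_1,p_2\}$ gives an antihole of length at least $6$. Both are
impossible.

So $T$ is stable, and all its non-empty subsets are co-connected. Call
an edge of $P$ \emph{covered} if its ends have a common neighbour in
$T$. By inclusion--exclusion, the number of covered edges is congruent
modulo $2$ to the sum, over all non-empty $U\subseteq T$, of the number
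of $U$-edges of $P$. This sum has $2^{|T|}-2$ odd terms and one zero
term, so it is even. Mark the vertices of $P$ that have a neighbour in
$T$. Each covered edge is a piece and $P$ is odd, so some odd piece
$P[p,q]$ is not a covered edge. Let $p$ be its end nearer to $x$.

As $T$ contains no hat, this piece is not all of $P$, so it is
chordless. Thus $p,q$ have no common neighbour in $T$, for that would
give an odd hole or a covered edge. In particular $p\neq x$ and
$q\neq y$. Let $s,t\in T$ see $p,q$ respectively. Then $sp\cdots qt$ is
an odd chordless path whose ends see $x$. So $x$ has a neighbour in
$P[p,q]$, which means that $p=x'$. Likewise $q=y'$. Now $s,t$ is a
leap, a contradiction. \qed

The second lemma is a standard argument on three-path configurations.
It is the case $|T|=1$ of \cite[Lemma~2.7]{MT}.

\begin{lemma}\label{lem:hat}
Let $uv$ be an edge of a hole $H$, and let $t$ be a vertex whose
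neighbours in $H$ are exactly $u,v$. If a connected set $K$ contains a
neighbour of $t$ and a neighbour of some vertex of $H$, then some
vertex of $K$ sees $u$ or $v$.
\end{lemma}
\emph{Proof.} Suppose not; then $t,u,v\notin K$. Take a shortest path
$R=tk_1\cdots k_m$ such that $m\ge1$, all $k_i$ are in $K$, and $k_m$
has a neighbour in $H$. Then $R$ is chordless and disjoint from $H$,
and $k_1,\ldots,k_{m-1}$ have no neighbour in $H$. Let $p$ and $q$ be
the first and the last neighbour of $k_m$ along the path $H-uv$ from
$u$ to $v$. Neither is $u$ or $v$. If $pq$ is an edge, $H\cup R$ is a
prism. Otherwise put $w=p$ if $p=q$, and $w=k_m$ if $p\neq q$. Then
$H\cup R$ contains three paths, from $w$ to $t$, $u$ and $v$, any two
of which induce a hole. Two of them have the same parity, and their
hole is odd. \qed

Here is the main lemma.

\begin{lemma}\label{lem:key}
Let $uv$ be an edge of a hole $H$. Let $K$ be a connected set such that
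some vertex of $H$ has a neighbour in $K$, but neither $u$ nor $v$ has
one. Let $T$ be a co-connected set such that $u,v\in C(T)$ and every
vertex of $T$ has a neighbour in $K$. Then $H$ has an even number of
$T$-edges. In particular, some vertex of $H$ other than $u,v$ is
$T$-complete.
\end{lemma}
\emph{Proof.} The vertices of $T$ see both $u$ and $v$, so they lie
outside $H\cup K$. Suppose that $H$ has an odd number of $T$-edges. The
path $P=H-uv=uu'\cdots v'v$ is odd and has an even number of $T$-edges,
so Lemma~\ref{lem:rr} applies to it. By Lemma~\ref{lem:hat}, $T$
contains no hat for $P$. Two cases remain.

\emph{Case 1: $H$ has length $4$.} Neither $u'$ nor $v'$ is
$T$-complete, for otherwise $H$ has two or four $T$-edges. Take an
antipath $u't_1\cdots t_kv'$ with interior in $T$. By symmetry we may
assume that $u'$ has a neighbour in $K$. Let $R$ be a chordless
$(t_1,u')$-path with interior in $K$. It forms a hole with $u$, so it
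is even. Adding $v$ before $t_1$ therefore gives an odd chordless path
from $v$ to $u'$. The set
$$U=\{t_2,\ldots,t_k,v',u\}$$
is co-connected and disjoint from this path, and $v,u'$ are
$U$-complete. No internal vertex of the path is $U$-complete: $t_1$
misses $t_2$ (or $v'$, if $k=1$), and the others miss $u$. This
contradicts Lemma~\ref{lem:rr}.

\emph{Case 2: $H$ has length at least $6$, and $T$ contains a leap
$s,t$ for $P$.} Say that $s$ sees $u'$ and $t$ sees $v'$. Take a
chordless path $sr_1\cdots r_mt$ with interior in $K$. Replacing $u$ by
$s$ in $H$ gives a hole in which the neighbours of $t$ are exactly
$v,v'$. By Lemma~\ref{lem:hat}, applied to this hole and the set
$\{r_1,\ldots,r_m\}$, some $r_i$ sees $v'$. Take the least such $i$.
Since $vsr_1\cdots r_iv'$ is a hole, $i$ is odd. If $i<m$, then
$usr_1\cdots r_iv't$ is an odd hole. Hence $m$ is odd, and $r_m$ is the
only neighbour of $v'$ among $r_1,\ldots,r_m$. By symmetry, $r_1$ is
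the only neighbour of $u'$ among them. But then $uu'r_1\cdots r_mv'v$
is an odd hole. \qed

\section{Proof of Theorem \protect\ref{thm:main}}\label{sec:proof}

We argue by induction on the number of vertices of $G$. Enlarging $T$
can only shrink $C(T)$, so we may assume that $T$ is a maximal
interesting set. Put $C=C(T)$. If $z\notin T\cup C$, then $T\cup\{z\}$
is co-connected, so maximality gives:
\begin{equation}\label{eq:clique}
\mbox{the neighbours in $C$ of any $z\notin T\cup C$ are pairwise
adjacent.}
\end{equation}
An \emph{outer path} is a chordless path of length at least $2$ with
its ends in $C$ and its interior outside $T\cup C$. Outer paths are
even by Lemma~\ref{lem:rr}, and so have length at least $4$ by
(\ref{eq:clique}).

Note that a chordless path of length at least $3$ with ends in $C$
avoids $T$. Note also that an $(a,b)$-snake is covered by its two
chordless $(a,b)$-paths $S_1\cup S_3\cup S_2$ and
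$S_1\cup S_4\cup S_2$, both of length at least $3$.

\medskip
{\bf Case 1:} \emph{$G$ has no outer path.}

The graph $G[C]$ is not a clique, so it has a special even pair
$\{a,b\}$. This is trivial if $G[C]$ is disconnected, and follows by
induction otherwise. Every chordless $(a,b)$-path of $G$ of length at
least $3$ avoids $T$ and includes no outer path, so it lies in $C$.
Hence any odd chordless $(a,b)$-path or $(a,b)$-snake of $G$ lies in
$C$, and $\{a,b\}$ is a special even pair of $G$.

\medskip
{\bf Case 2:} \emph{$G$ has an outer path.}

Choose one whose interior $Z=\{z_1,\ldots,z_n\}$, listed in order, is
minimal under inclusion. Then $n$ is odd and $n\ge3$. Let $A$ be the
set of vertices of $C$ whose only neighbour in $Z$ is $z_1$, and define
$B$ in the same way with $z_n$. These sets are non-empty, and they are
cliques by (\ref{eq:clique}). An edge between them would form an odd
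hole with $Z$, so there is none. Moreover:
\begin{equation}\label{eq:att}
\mbox{if $w\in C\setminus(A\cup B)$ has a neighbour in $Z$, then $w$
sees all of $A\cup B$.}
\end{equation}
Indeed, suppose by symmetry that $w$ misses some $u\in A$, and let
$z_i$ be the first neighbour of $w$ in $Z$. Then $uz_1\cdots z_iw$ is
an outer path, so $i=n$ and $w\in B$, a contradiction.

\begin{lemma}\label{lem:choice}
There is a vertex $a\in A$ such that no chordless path from $a$ to a
vertex of $B$ has an internal vertex in $A$.
\end{lemma}
\emph{Proof.} Let $K$ be the component of $G\setminus(A\cup N(A))$ that
includes the connected set $B\cup\{z_2,\ldots,z_n\}$. Then
$N(K)\subseteq N(A)$. We claim that the neighbourhoods in $N(K)$ of the
vertices of $A$ are totally ordered by inclusion.

If not, there are $u,v\in A$ and $u',v'\in N(K)$ such that $u'$ sees
$u$ but not $v$, and $v'$ sees $v$ but not $u$. The path $u'uvv'$
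extends to a hole $H$ whose other vertices, if any, are in $K$. The set
$T\cup\{z_1\}$ is co-connected, $u$ and $v$ are complete to it, and
each of its vertices has a neighbour in $B\cup\{z_2\}\subseteq K$. By
Lemma~\ref{lem:key}, a third vertex of $H$ is complete to
$T\cup\{z_1\}$. By (\ref{eq:clique}) this vertex sees both $u$ and $v$,
which is impossible in a hole. This proves the claim.

Consequently some $a\in A$ sees all of $N(K)$. On a chordless path from
a vertex of $B$ to $a$, the first vertex outside $K$ is in $N(K)$, so
the next vertex is $a$. Thus the interior of the path lies in
$K\cup N(K)$, which is disjoint from $A$. \qed

Fix such a vertex $a$, and choose $b\in B$ symmetrically. An internal
vertex of a chordless $(a,b)$-path of length at least $3$ is then
outside $A\cup B$, and it misses $a$ or $b$. So (\ref{eq:att}) gives:
\begin{equation}\label{eq:far}
\parbox{0.8\textwidth}{on a chordless $(a,b)$-path of length at least
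$3$, no $T$-complete internal vertex has a neighbour in $Z$.}
\end{equation}

The next proof uses the division into pieces from
\cite[Lemma~3.2]{MT}.

\begin{lemma}\label{lem:even}
The pair $\{a,b\}$ is even.
\end{lemma}
\emph{Proof.} Suppose that $P$ is an odd chordless $(a,b)$-path. It has
length at least $3$, so it avoids $T$, and it has an odd number of
$T$-edges by Lemma~\ref{lem:rr}. Mark the vertices of $P$ that have a
neighbour in $Z$. These include $a$, $b$ and any vertices of $P\cap Z$.
Some internal vertex is marked, or else $P\cup Z$ is an odd hole. Take
a piece $Q$ with an odd number of $T$-edges, and let $uv$ be one of
them. As $Q\neq P$, we may assume by symmetry that $b\notin Q$.

The end of $Q$ nearer to $b$ is a marked internal vertex of $P$, so it
is not $T$-complete, by (\ref{eq:far}). Hence $Q$ has length at least
$2$, and $b$ misses $u$ and $v$. Since the interior of $Q$ is unmarked,
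$Q$ is disjoint from $Z$. Joining the ends of $Q$ by a chordless path
with interior in $Z$ gives a hole $H$, whose $T$-edges are those of
$Q$.

Let $K=\{z_2,\ldots,z_n,b\}$. By (\ref{eq:far}), each of $u,v$ is
unmarked or equal to $a$, so neither has a neighbour in $K$. Every
vertex of $T\cup Z$ has a neighbour in $K$, and $H$ meets $Z$. By
Lemma~\ref{lem:key}, $H$ has an even number of $T$-edges, a
contradiction. \qed

\begin{lemma}\label{lem:snake}
The graph $G$ contains no proper $(a,b)$-snake.
\end{lemma}
\emph{Proof.} Suppose there is one, labelled as in the Introduction. It
avoids $T$, and by symmetry we may assume $a\neq a'$. The neighbours of
$a'$ in the hole $S_3\cup S_4$ are exactly $c,d$. Let $X$ be either $Z$
or a one-vertex subset of $T$. Then
$X\cup(S_1\setminus\{a'\})\cup S_2$ is connected, and it contains a
neighbour of $a'$ and the neighbour $b'$ of $c'$. By
Lemma~\ref{lem:hat}, one of its vertices sees $c$ or $d$, and this
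vertex must be in $X$. Thus every vertex of $T$ sees $c$ or $d$, and we
may assume that $c$ has a neighbour in $Z$. By (\ref{eq:far}),
$c\notin C$.

We have $d\in C$. Otherwise, take an antipath from $c$ to $d$ with
interior in $T$. It has at least two internal vertices, since no vertex
of $T$ misses both $c$ and $d$. So it forms with $b$ an antihole of
length at least $5$.

We also have $a'\in C$. Otherwise, follow $S_1$ from $a'$, and
$S_3\cup S_2$ from $c$, up to their first $T$-complete vertices $p$ and
$q$. Say that this takes $i\ge1$ and $j\ge1$ edges. Then
$$da'\cdots p,\qquad dc\cdots q,\qquad p\cdots a'c\cdots q$$
are outer paths of lengths $i+1$, $j+1$ and $i+j+1$, which cannot all
be even.

Now $a'$ and $d$ are consecutive internal vertices of the path
$P=S_1\cup S_4\cup S_2$. By (\ref{eq:far}) they have no neighbour in
$K=Z\cup\{b\}$. The two components of $P\setminus\{a',d\}$ contain $a$
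and $b$, so together with $Z$ they form a connected set. A shortest
path in this set from the neighbour of $a'$ to the neighbour of $d$
forms with $a',d$ a hole $H$ that meets $Z$. The set $T\cup\{c\}$ is
co-connected, $a'$ and $d$ are complete to it, and each of its vertices
has a neighbour in $K$. By Lemma~\ref{lem:key}, a third vertex of $H$
is $T$-complete and sees $c$. But $H\subseteq P\cup Z$, no vertex of
$Z$ is $T$-complete, and the only neighbours of $c$ on $P$ are $a'$ and
$d$. This is a contradiction. \qed

By Lemmas~\ref{lem:even} and~\ref{lem:snake}, $\{a,b\}\subseteq C$ is a
special even pair of $G$, and Theorem~\ref{thm:main} is proved. \qed

\section{Some consequences}

\subsubsection*{Complexity and optimal colorings}

The proof is constructive. Once $T$ and $Z$ are known, one graph search
finds the component $K$ of Lemma~\ref{lem:choice}, and $a$ can be any
vertex of $A$ with the most neighbours in $N(K)$. The vertex $b$ is
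found in the same way. This linear-time step selects the same vertices
as the last step of the algorithm of \cite{LMRT}, which colors a graph
$(V,E)\in{\cal A}$ optimally in time $O(|V|^2|E|)$. We do not improve
that bound, but Section~\ref{sec:proof} justifies the step directly,
without partial orders.

\subsubsection*{The role of even prisms}

The only prism that arises in the proof of Lemma~\ref{lem:rr} is odd.
All later arguments use the absence of prisms only through
Lemmas~\ref{lem:rr} and~\ref{lem:hat}. So the one place where the proof
needs more than the hypothesis of Conjecture~\ref{conj} is the case
``$pq$ is an edge'' in Lemma~\ref{lem:hat}. That lemma fails in every
prism: take for $H$ two of the three paths, for $t$ an end of the
third, and for $K$ the rest of the third.

\end{document}
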